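# Hodge structures of derived equivalent holomorphic symplectic varieties: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A smooth projective complex variety $X$ can be studied through its bounded derived category of coherent sheaves $D^b(X)$. How much this category remembers depends on the canonical bundle. When that bundle or its inverse is ample, Bondal and Orlov [BO] reconstruct $X$ from $D^b(X)$. When it is trivial, reconstruction can fail, as Mukai [Muk] showed using dual abelian varieties. One therefore asks which invariants survive an equivalence.

Throughout, varieties are connected and equivalences are exact and $\mathbb C$-linear. An equivalence $\Phi\colon D^b(X)\to D^b(Y)$ between smooth projective varieties forces $\dim X=\dim Y$. Its Fourier–Mukai kernel defines an isomorphism $\Phi^{\mathrm H}\colon \mathrm H^\bullet(X;\mathbb Q)\to \mathrm H^\bullet(Y;\mathbb Q)$, whose complexification satisfies

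$$\Phi^{\mathrm H}\Big(\bigoplus_{q-p=k}\mathrm H^{p,q}(X)\Big)=\bigoplus_{q-p=k}\mathrm H^{p,q}(Y)\qquad\text{for all }k. \tag{1.1}$$

See [Huy, Propositions 4.1, 5.33 and 5.39]. In general $\Phi^{\mathrm H}$ mixes the cohomological degrees. Orlov's conjecture on motives nevertheless predicts the following.

**Conjecture 1.1** (Orlov [Orl05]). *Derived equivalent smooth projective complex varieties have isomorphic rational Hodge structures in each degree.*

We consider varieties with a holomorphic symplectic form, without assuming them simply connected. For these, the following is known.

1. For abelian varieties, the conjecture follows from Orlov's description of their derived equivalences [Orl02].
2. Taelman proved it for hyperkähler varieties [Tae, Theorem D]. For $K3^{[n]}$-type, Maulik, Shen and Yin [MSY] obtained an isomorphism of homological motives.
3. Leijnse proved it for symplectic varieties whose LLV algebras have no simple factor of type $C_2$, $A_3$ or $D_4$ [Lei, Theorem 1.6], and in some further cases, including dimension $4$.
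4. Abuaf [Abu, Theorem 2] removed this restriction. He proves more: the homological motives are isomorphic as algebra objects, and it suffices that one of the two varieties is a direct factor of a symplectic variety.

Here the LLV algebra $\mathfrak{llv}(X;\mathbb Q)\subseteq\mathfrak{gl}(\mathrm H^\bullet(X;\mathbb Q))$ is the Lie algebra of Looijenga–Lunts [LL] and Verbitsky [Ver96], recalled in Section 3.1. Both Leijnse and Abuaf use its derived invariance, and so do we.

**Theorem 1.2** ([Tae, Theorem A]). *If $\Phi\colon D^b(X)\to D^b(Y)$ is an equivalence between smooth projective complex varieties with holomorphic symplectic forms, then conjugation by $\Phi^{\mathrm H}$ maps $\mathfrak{llv}(X;\mathbb Q)$ onto $\mathfrak{llv}(Y;\mathbb Q)$.*

### Main result

We give a short proof of Leijnse's main theorem, with no condition on the simple factors.

**Theorem 1.3.** *Suppose that the smooth projective complex varieties $X$ and $Y$ carry holomorphic symplectic forms and that $D^b(X)\simeq D^b(Y)$. Then the rational Hodge structures $\mathrm H^i(X;\mathbb Q)$ and $\mathrm H^i(Y;\mathbb Q)$ are isomorphic for all $i$.*

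The statement is contained in Abuaf's theorem, so our contribution is the proof. The two earlier arguments both construct a rational isomorphism directly.

Leijnse computes the LLV algebra from a Beauville–Bogomolov cover, using algebras with involution. He then corrects $\Phi^{\mathrm H}$ on each type of simple factor separately and lifts the corrections to cohomology.

Abuaf first proves that a certain map $\mathrm H^2(Y,\mathcal O_Y)\to \mathrm H^2(X,\mathcal O_X)$ is an isomorphism, by Hodge–Riemann computations on $X$ and on $X\times X$. He deduces that $\Phi^{\mathrm H}(e^{m\omega})$ has a nonzero component in degree $0$, for $\omega$ ample and some integer $m$. Using Theorem 1.2, he twists $\Phi^{\mathrm H}$ so that it preserves $\mathrm H^0$. Finally he shows that the twisted map is triangular and takes its diagonal part.

None of these steps occurs below, because much less than a rational map has to be constructed. Identify the two cohomology spaces by $\Phi^{\mathrm H}$. We then have one LLV algebra, one operator $h'$ acting by $q-p$ on $\mathrm H^{p,q}$, one Hodge group, and two grading operators $h_X$ and $h_Y$. A representation of the Hodge group is determined by its weights. So it suffices to conjugate $h_X$ to $h_Y$ by a *complex* automorphism $\psi$ which commutes with a *maximal torus* $T$ of the Hodge group.

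The centralizer of $T$ in the LLV group is a Levi subgroup $L$, which makes this a question about root systems. Three facts answer it.

- The eigenvalues of $\operatorname{ad}h_X$ and $\operatorname{ad}h_Y$ on the LLV algebra lie in $\{-2,0,2\}$.
- Both $h_X$ and $h_Y$ are conjugate to $h'$ under the complex LLV group.
- Both $h_X$ and $h_Y$ are commutators in $\operatorname{Lie}(L)$.

The first two come from the symplectic forms (Section 3) and the third from ample classes (Section 4). Apart from (1.1), Theorem 1.2 and the semisimplicity of the LLV algebra, we use only textbook Hodge theory and Lie theory. Unlike Abuaf, we do not show that the resulting isomorphism is algebraic or multiplicative.

The formulation in terms of $h_X$, $h_Y$ and $h'$ is taken from [Tae] and [Lei]. Other known ingredients are credited where they appear.

## 2. Preliminaries

This section contains two general lemmas. The first will produce $\psi$, and the second will turn $\psi$ into an isomorphism of rational Hodge structures. Standard facts on algebraic groups and root systems can be found in [Bor] and [Bou].

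### 2.1. Minuscule elements and Levi subgroups

Let $G$ be a connected semisimple algebraic group over $\mathbb C$, with Lie algebra $\mathfrak g$. Call $\lambda\in\mathfrak g$ **minuscule** if $\operatorname{ad}\lambda$ is diagonalizable on $\mathfrak g$ with eigenvalues in $\{-1,0,1\}$.

**Lemma 2.1.** *Let $L\subseteq G$ be the centralizer of a torus $T\subseteq G$, and let $\mathfrak l=\operatorname{Lie}(L)$. If two minuscule elements $\lambda,\mu\in\mathfrak g$ lie in $[\mathfrak l,\mathfrak l]$ and are conjugate under $G$, then they are conjugate under $L$.*

The second half of the proof is the classical fact that minuscule coweights which agree modulo the coroot lattice are Weyl conjugate.

*Proof.* Choose a maximal torus $S\supseteq T$ of $G$, with Lie algebra $\mathfrak s$ and root system $R$. The group $L$ is connected reductive with maximal torus $S$, and its root system $R_L$ consists of the roots that vanish on $\operatorname{Lie}(T)$. The elements $\lambda$ and $\mu$ are semisimple. After conjugating each by an element of $L$, we may assume that both lie in $\mathfrak s$.

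Elements of $\mathfrak s$ that are conjugate under $G$ are conjugate under the Weyl group. Its reflections are given by $s_\alpha(x)=x-\alpha(x)\alpha^\vee$, and all roots take integer values on the orbit of $\lambda$. Hence $\lambda-\mu\in\mathbb ZR^\vee$. We also have
$$\lambda-\mu\in\mathfrak s\cap[\mathfrak l,\mathfrak l]=\mathbb CR_L^\vee .$$
Since $R_L$ is the intersection of $R$ with a linear subspace, a base of $R_L$ extends to a base of $R$ [Bou, VI.1.7, Proposition 24]. Writing $\lambda-\mu$ in the corresponding simple coroots shows that $\lambda-\mu\in\mathbb ZR_L^\vee$. Thus
$$\lambda-\mu=\alpha_1^\vee+\dots+\alpha_r^\vee\qquad\text{with }\alpha_1,\dots,\alpha_r\in R_L .$$

We show by induction on $r$ that any two minuscule elements of $\mathfrak s$ related in this way are conjugate under $L$. For $r=0$ they are equal, so let $r>0$. If $\alpha_1(\alpha_j^\vee)<0$ for some $j$, then $\alpha_1^\vee+\alpha_j^\vee$ is zero or belongs to $R_L^\vee$, and the sum can be shortened. Otherwise
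$$\alpha_1(\lambda)-\alpha_1(\mu)\ \geq\ \alpha_1(\alpha_1^\vee)=2 .$$
As $\lambda$ and $\mu$ are minuscule, this forces $\alpha_1(\lambda)=1$. Then $s_{\alpha_1}(\lambda)=\lambda-\alpha_1^\vee$ is conjugate to $\lambda$ under $L$, and it differs from $\mu$ by a sum of $r-1$ coroots of $L$. ∎

### 2.2. The Hodge group

Let $V$ be a finite direct sum of polarizable rational Hodge structures $V^i$ of weight $i$. The **Hodge operator** $h'\in\operatorname{End}(V_{\mathbb C})$ acts on $V^{p,q}$ by $q-p$. The **Hodge group** $M$ is the smallest algebraic $\mathbb Q$-subgroup of $\mathrm{GL}(V)$ whose complexified Lie algebra contains $h'$. It depends only on the pair $(V,h')$, and not on the grading.

We recall its standard properties. By minimality, $M$ is connected, commutes with every rational endomorphism that commutes with $h'$, and preserves every rational subspace whose complexification is stable under $h'$. In particular $M$ preserves each $V^i$, and the subrepresentations of $V^i$ are exactly its sub-Hodge structures. These have complements, because $V^i$ is polarizable. So $V$ is a faithful semisimple representation, and $M$ is reductive.

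**Lemma 2.2.** *Let $T$ be a maximal torus of $M_{\mathbb C}$, and let $A,B\subseteq V$ be subrepresentations of $M$. If $A_{\mathbb C}\cong B_{\mathbb C}$ as representations of $T$, then there is a $\mathbb Q$-linear isomorphism $A\to B$ which commutes with $h'$.*

*Proof.* A representation of a connected reductive complex group is determined by its restriction to a maximal torus. Hence the space
$$\operatorname{Hom}_{M_{\mathbb C}}(A_{\mathbb C},B_{\mathbb C})=\operatorname{Hom}_M(A,B)\otimes_{\mathbb Q}\mathbb C$$
contains an isomorphism. The determinant, taken in bases of $A$ and $B$, is therefore a nonzero polynomial on $\operatorname{Hom}_M(A,B)$, and it is nonzero at some rational point. That point is an $M$-equivariant isomorphism. It commutes with $h'$ because $h'\in\operatorname{Lie}(M)_{\mathbb C}$. ∎

## 3. The LLV algebra of a symplectic variety

We now establish the two properties of the grading operator that depend on the symplectic form. They are stated in Proposition 3.2, whose proof does not require computing the LLV algebra.

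### 3.1. Definition

Let $X$ be a smooth projective complex variety of dimension $n$. The **grading operator** $h$ acts on $\mathrm H^i(X;\mathbb Q)$ by $i-n$, so an endomorphism $x$ of the cohomology has degree $k$ exactly when $[h,x]=kx$. For a class $a$ of degree $2$, let $e_a$ be cup product with $a$.

A class $a\in \mathrm H^2(X;\mathbb Q)$ has the **hard Lefschetz property** if there is an $\mathfrak{sl}_2$-triple $(e_a,h,f_a)$. Such classes form a Zariski-open set containing the ample classes, so they span $\mathrm H^2(X;\mathbb Q)$. For each of them, the representation theory of $\mathfrak{sl}_2$ gives:

$$(\operatorname{ad}e_a)^2\text{ is injective on endomorphisms of degree }-2,\text{ and sends }f_a\text{ to }-2e_a. \tag{3.1}$$

The **LLV algebra** $\mathfrak{llv}(X;\mathbb Q)$ is the Lie algebra generated by these $e_a$ and $f_a$. It is semisimple [LL, (1.6) and (1.9)]. It is therefore the Lie algebra of a unique connected semisimple $\mathbb Q$-subgroup $\mathcal G_X\subseteq\mathrm{GL}(\mathrm H^\bullet(X;\mathbb Q))$, the **LLV group**. Write $\mathfrak{llv}(X;\mathbb C)=\mathfrak{llv}(X;\mathbb Q)\otimes\mathbb C$.

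### 3.2. Contraction with the symplectic bivector

For the rest of this section, let $\sigma$ be a holomorphic symplectic form on $X$, and write $n=2d$. Let $P$ and $Q$ act on $\mathrm H^{p,q}(X)$ by $p-d$ and $q-d$ respectively. Then
$$h=Q+P,\qquad h'=Q-P,$$
and complex conjugation interchanges $P$ and $Q$.

**Lemma 3.1.** *There is an endomorphism $\Lambda$ of $\mathrm H^\bullet(X;\mathbb C)$ of bidegree $(-2,0)$ such that:*

1. *$(e_\sigma,P,\Lambda)$ is an $\mathfrak{sl}_2$-triple.*
2. *For all $a,b\in \mathrm H^2(X;\mathbb C)$, there is a $c\in \mathrm H^2(X;\mathbb C)$ with $[[\Lambda,e_a],e_b]=e_c$.*

The triple goes back to Fujiki [Fuj]; see also [Tae, Lemma 2.9]. Part 2 is the familiar fact that contraction with a bivector is an operator of order two. Versions of it appear in [Tae, Lemma 2.13] and [Abu, Lemma 2.3].

*Proof.* Identify $\mathrm H^\bullet(X;\mathbb C)$ with Dolbeault cohomology, as a bigraded ring. Let $\Lambda$ be contraction with the holomorphic bivector dual to $\sigma$. It acts on smooth forms and commutes with $\bar\partial$, so it acts on cohomology.

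Locally, choose a holomorphic coframe $\xi_1,\eta_1,\dots,\xi_d,\eta_d$, with dual frame $u_1,v_1,\dots,u_d,v_d$, such that
$$\sigma=\sum_j\xi_j\wedge\eta_j,\qquad \Lambda=\sum_j\iota_{v_j}\iota_{u_j}.$$
We identify a form with the operator of left multiplication by it. Terms with different indices in these two sums commute. The operator $[\xi_j\wedge\eta_j,\iota_{v_j}\iota_{u_j}]$ multiplies a monomial by $-1$, $0$ or $1$, according as it contains none, one or both of $\xi_j,\eta_j$. Summing over $j$ gives $[e_\sigma,\Lambda]=P$. The other two relations in part 1 follow from the bidegrees.

Now represent $a$ and $b$ by $\bar\partial$-closed $2$-forms $\alpha$ and $\beta$. Contraction with a vector is an odd derivation, so
$$[[\Lambda,\alpha],\beta]=\sum_j\big(\iota_{v_j}\beta\wedge\iota_{u_j}\alpha+\iota_{v_j}\alpha\wedge\iota_{u_j}\beta\big).$$
Thus the globally defined operator on the left is multiplication by a $2$-form. The operator commutes with $\bar\partial$, so this form is $\bar\partial$-closed. Take $c$ to be its class. ∎

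### 3.3. The grading operator

**Proposition 3.2.** *Let $X$ be a smooth projective complex variety with a holomorphic symplectic form.*

1. *The Lie algebra $\mathfrak{llv}(X;\mathbb C)$ is concentrated in degrees $-2$, $0$ and $2$. In other words, $h/2$ is minuscule.*
2. *There is a $w\in\mathcal G_X(\mathbb C)$ with $whw^{-1}=h'$. In particular, $h'\in\mathfrak{llv}(X;\mathbb C)$.*

Leijnse deduces part 1 from the Beauville–Bogomolov decomposition and the known abelian and hyperkähler cases [Lei, Section 3.7]. We prove it directly, by a prolongation construction in the style of Tanaka [Tan]. Part 2 is a form of Verbitsky's mirror symmetry [Ver99], and its last assertion follows from [Tae, Corollary 2.12].

*Proof.* Put $\mathfrak g=\mathfrak{llv}(X;\mathbb C)$. For even $k$, define a space $\mathfrak d_k$ of endomorphisms of $\mathrm H^\bullet(X;\mathbb C)$ of degree $k$ as follows. Set $\mathfrak d_k=0$ for $k>2$ and $\mathfrak d_2=\{e_a: a\in \mathrm H^2(X;\mathbb C)\}$. For $k\leq0$, set recursively
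$$\mathfrak d_k=\{x\text{ of degree }k:\ [x,\mathfrak d_2]\subseteq\mathfrak d_{k+2}\}.$$
The sum $\mathfrak d=\bigoplus_k\mathfrak d_k$ is stable under complex conjugation.

*Step 1: $\mathfrak d$ is a Lie algebra.* We claim that $[\mathfrak d_k,\mathfrak d_l]\subseteq\mathfrak d_{k+l}$. If $k\geq2$ or $l\geq2$, this follows from the definition and the commutativity of $\mathfrak d_2$. For $k,l\leq0$, use descending induction on $k+l$. Given $x\in\mathfrak d_k$, $y\in\mathfrak d_l$ and $e\in\mathfrak d_2$, the Jacobi identity and the induction hypothesis give
$$[[x,y],e]=[[x,e],y]+[x,[y,e]]\in\mathfrak d_{k+l+2}.$$
Hence $[x,y]\in\mathfrak d_{k+l}$.

*Step 2: the grading of $\mathfrak d$ is symmetric.* Lemma 3.1(2) says that $\Lambda\in\mathfrak d_{-2}$. So $\mathfrak d$ is preserved under conjugation by
$$w=\exp(e_\sigma)\exp(-\Lambda)\exp(e_\sigma),$$
the Weyl element of the triple $(e_\sigma,P,\Lambda)$. This conjugation sends $P$ to $-P$. It fixes $Q$, since $e_\sigma$ and $\Lambda$ commute with $Q$. In particular $whw^{-1}=h'$.

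The complex conjugate $\bar w$ likewise preserves $\mathfrak d$, fixes $P$ and sends $Q$ to $-Q$. Conjugation by $w\bar w$ therefore sends $h$ to $-h$, and maps $\mathfrak d_k$ isomorphically onto $\mathfrak d_{-k}$. We conclude that
$$\mathfrak d=\mathfrak d_{-2}\oplus\mathfrak d_0\oplus\mathfrak d_2,\qquad\dim\mathfrak d_{-2}=\dim\mathfrak d_2 .$$

*Step 3: comparison with $\mathfrak g$.* Let $a$ have the hard Lefschetz property. The map $(\operatorname{ad}e_a)^2\colon\mathfrak d_{-2}\to\mathfrak d_2$ is injective by (3.1), and hence bijective by Step 2. The preimage of $-2e_a$ must be $f_a$, again by (3.1), so $f_a\in\mathfrak d_{-2}$. Thus $\mathfrak d$ contains the generators of $\mathfrak g$. This gives $\mathfrak g\subseteq\mathfrak d$ and proves part 1.

The hard Lefschetz classes span $\mathrm H^2(X;\mathbb C)$, so $\mathfrak g_2=\mathfrak d_2$. Since $\mathfrak g$ is a representation of the triple $(e_a,h,f_a)$, we have $\dim\mathfrak g_{-2}=\dim\mathfrak g_2$, and therefore $\mathfrak g_{-2}=\mathfrak d_{-2}$. So $e_\sigma$ and $\Lambda$ lie in $\mathfrak g$, and $w\in\mathcal G_X(\mathbb C)$. This proves part 2. ∎

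## 4. Construction of $\psi$ and proof of the main theorem

Let $X$ and $Y$ be as in Theorem 1.3, of common dimension $n$, and fix an equivalence $\Phi$. Use $\Phi^{\mathrm H}$ to identify $\mathrm H^\bullet(X;\mathbb Q)$ with $V=\mathrm H^\bullet(Y;\mathbb Q)$.

By (1.1), the two varieties define the same Hodge operator $h'$ on $V_{\mathbb C}$, and hence the same Hodge group $M$. By Theorem 1.2, they define the same LLV group $\mathcal G\subseteq\mathrm{GL}(V)$. Proposition 3.2(2) gives $h'\in\operatorname{Lie}(\mathcal G)_{\mathbb C}$, so $M\subseteq\mathcal G$.

The grading operators $h_X,h_Y\in\operatorname{Lie}(\mathcal G)$ may differ. Their eigenspaces for the eigenvalue $i-n$ are $\mathrm H^i(X;\mathbb Q)$ and $\mathrm H^i(Y;\mathbb Q)$ respectively. Fix a maximal torus $T$ of $M_{\mathbb C}$.

**Proposition 4.1.** *There is a $\psi\in\mathcal G(\mathbb C)$ which commutes with $T$ and satisfies $\psi h_X\psi^{-1}=h_Y$.*

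*Proof.* Let $L$ be the centralizer of $T$ in $\mathcal G_{\mathbb C}$, with Lie algebra $\mathfrak l$. We check the hypotheses of Lemma 2.1 for $h_X/2$ and $h_Y/2$.

By Proposition 3.2, both are minuscule and both are conjugate to $h'/2$ under $\mathcal G(\mathbb C)$. So they are conjugate to each other.

Choose an ample class $\omega$ on $X$. The Lefschetz operators $e_\omega,f_\omega\in\operatorname{Lie}(\mathcal G)$ are rational, and have bidegrees $(1,1)$ and $(-1,-1)$ on the cohomology of $X$. They therefore commute with $h'$, hence with $M$, and in particular with $T$. Thus $e_\omega,f_\omega\in\mathfrak l$, and
$$h_X=[e_\omega,f_\omega]\in[\mathfrak l,\mathfrak l].$$
An ample class on $Y$ gives $h_Y\in[\mathfrak l,\mathfrak l]$ in the same way. Lemma 2.1 now provides the required element $\psi$ of $L$. ∎

*Proof of Theorem 1.3.* Fix $i$. The rational subspaces $\mathrm H^i(X;\mathbb Q)$ and $\mathrm H^i(Y;\mathbb Q)$ of $V$ have complexifications stable under $h'$, so they are subrepresentations of $M$. The element $\psi$ of Proposition 4.1 carries the eigenspaces of $h_X$ to those of $h_Y$. It thus restricts to a $T$-equivariant isomorphism
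$$\mathrm H^i(X;\mathbb C)\to \mathrm H^i(Y;\mathbb C).$$
By Lemma 2.2, there is a $\mathbb Q$-linear isomorphism $\mathrm H^i(X;\mathbb Q)\to \mathrm H^i(Y;\mathbb Q)$ which commutes with $h'$. It preserves $q-p$, and $p+q=i$ on both sides. Hence it maps $\mathrm H^{p,q}(X)$ onto $\mathrm H^{p,q}(Y)$, and is an isomorphism of rational Hodge structures. ∎

**Remark 4.2.** The types $C_2$, $A_3$ and $D_4$ are excluded in [Lei, Theorem 1.6] because exceptional isomorphisms and triality obstruct the matching of explicit models of the simple factors. The proof above uses no such models. In type $D_4$, for example, triality permutes three conjugacy classes of nonzero minuscule elements. The components of $h_X/2$ and $h_Y/2$ lie in the same class, because both are conjugate to the component of $h'/2$.
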